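\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\calT{\mathcal T}
\def\wT{\widetilde{\mathcal T}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Ad{\mathrm{Ad}}
\def\bE{\mathbf E}
\def\bF{\mathbf F}
\def\bG{\mathbf G}
\def\bJ{\mathbf J}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{1-loop equals torsion for all ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield, Garoufalidis and Yoon conjectured that the two 1-loop polynomials of an ideal triangulation are the $\BC^2$ and $\BC^3$-torsion polynomials, and proved this for layered triangulations of fibered 3-manifolds. We prove the conjecture for all ideal triangulations, in several variables and without assuming irreducibility. We also prove a 1-loop formula for the $\BC^n$-torsion polynomial for every $n\ge 2$, and for the adjoint torsion polynomial of every solution of the $\PGL_r(\BC)$ gluing equations.
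\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

Twisting the Alexander polynomial of a hyperbolic 3-manifold by its holonomy produces geometric invariants with topological content. Their degrees bound the Thurston norm from below, and their leading coefficients obstruct fibering~\cite{DFJ}. This paper shows that these invariants are determinants of explicit linear systems on any ideal triangulation that carries the holonomy.

Throughout, $M$ is a compact connected orientable 3-manifold whose boundary is a non-empty union of tori, and $\calT$ is an ideal triangulation of $M$ with $N$ tetrahedra. Given $\rho\colon\pi_1(M)\to\SL_2(\BC)$ and $\alpha\in H^1(M;\BZ)$, the \emph{$\BC^n$-torsion polynomial} $\tau_{n,\rho}(t)$ is the Reidemeister torsion of $\mathrm{Sym}^{n-1}(\rho)\otimes t^\alpha$; see~\cite{Wada,DFJ}.

A second family of invariants comes from Chern--Simons perturbation theory. Dimofte and Garoufalidis~\cite{DG} extracted a number, the 1-loop invariant, from the gluing equations of $\calT$, and conjectured that it is the adjoint torsion. Garoufalidis and Yoon then introduced two \emph{1-loop polynomials} of a Ptolemy assignment $c$ on $\calT$. The first, $\delta_{3,c}(t)$, is a twisted Jacobian of the Ptolemy equations~\cite{GY21,Yoon21}. The second, $\delta_{2,c}(t)$, is the determinant of a twisted system of face equations~\cite{GY23}. The assignment $c$ also determines a representation $\rho_c$, and the following is Conjecture~1.1 of~\cite{DGY}.

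\begin{conjecture}
\label{conj.23}
For all $M$, $\calT$, $\alpha$ and $c$ with $\rho_c$ irreducible, and for $n=2,3$, the polynomials $\delta_{n,c}(t)$ and $\tau_{n,\rho_c}(t)$ agree up to a factor $\pm t^j$.
\end{conjecture}

Yoon~\cite{Yoon21} proved the case $n=3$ for the geometric representation of once-punctured torus bundles. Dunfield, Garoufalidis and Yoon~\cite{DGY} proved both cases when $\alpha$ is the class of a fibration and $\calT$ is an associated layered triangulation, and checked thousands of nonfibered examples. The numerical conjecture of~\cite{DG} was proved for further families in~\cite{PW,GY24}, and recently in general by Ming and Wu~\cite{MW}. Their theorem involves neither the class $\alpha$ nor the representation $\BC^2$, and to our knowledge Conjecture~\ref{conj.23} has remained open beyond the layered case.

We work with the multivariable versions of all these polynomials. They are defined over the group ring of $H=H_1(M;\BZ)/\text{torsion}$, and $\doteq$ denotes equality up to a factor in $\pm H$.

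\begin{theorem}
\label{thm.1}
For every Ptolemy assignment $c$ on $\calT$, with or without a boundary obstruction class, we have $\delta_{n,c}\doteq\tau_{n,\rho_c}$ for $n=2,3$. In particular, Conjecture~\ref{conj.23} is true.
\end{theorem}

The extension to all $n$ is raised in~\cite[\S1.2]{DGY}. Put $k=\lceil n/2\rceil$. A Ptolemy assignment gives a linear form $\ell_p$ on $\BC^2$ at each ideal vertex $p$. Attach to each face an unknown binary form $\Theta$ of degree $3k-n-1$, and to each tetrahedron the equation
\be
\label{eqn.higher}
\ell_0^k\,\Theta_0-\ell_1^k\,\Theta_1+\ell_2^k\,\Theta_2-\ell_3^k\,\Theta_3=0 ,
\ee
where $\Theta_i$ lies on the face opposite to vertex $i$. With one more equation per edge when $n$ is odd, this is a square linear system. Let $\bE_n$ be its twisted matrix (Definition~\ref{def.E}).

\begin{theorem}
\label{thm.2}
For every $n\ge2$ and every $c$ as in Theorem~\ref{thm.1}, we have
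\[
\tau_{n,\rho_c}\doteq\Big(\prod_e c(e)\Big)^{-k^2}\det\bE_n ,
\]
where the product is over the edges of $\calT$.
\end{theorem}

The case $n=3$ of Theorem~\ref{thm.1} also extends to higher rank. Let $\tau_{\Ad\rho}$ denote the torsion polynomial of the adjoint action of $\rho$ on $\mathfrak{sl}_r(\BC)$. The 1-loop polynomials in the next statement are given in Definitions~\ref{def.J} and~\ref{def.G}.

\begin{theorem}
\label{thm.3}
Let $r\ge2$.
\begin{itemize}
\item[(a)] For every $\SL_r(\BC)$-Ptolemy assignment $c$ on $\calT$, we have $\delta_{\Ad,c}\doteq\tau_{\Ad\rho_c}$.
\item[(b)] For every solution $z$ of the $\PGL_r(\BC)$ gluing equations of $\calT$ and every strong flattening, we have $\delta_{\Ad,z}\doteq\tau_{\Ad\rho_z}$.
\end{itemize}
\end{theorem}

\noindent
We make three remarks on these statements.
\smallskip

\noindent
1. If $M$ is hyperbolic and no edge of $\calT$ is homotopic into $\partial M$, then every lift of the geometric representation is of the form $\rho_c$, so all three theorems apply.
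\smallskip

\noindent
2. Theorem~\ref{thm.3}(b) imposes no completeness condition at the cusps. For $r=2$ it proves the twisted 1-loop conjecture of~\cite{GY21}, at every point of the gluing variety. Theorem~\ref{thm.borel} below removes the condition on the peripheral holonomy from Theorem~\ref{thm.2} as well.
\smallskip

\noindent
3. It follows that the 1-loop polynomials depend only on $M$ and the representation. One does not need to connect two triangulations by 2--3 moves that preserve genericity.

\subsection{Additional comments}

The proof evaluates the chain complex of $(M,\partial M)$ at the ideal vertices, which embeds it in a chain complex of the cusp tori. The latter has trivial torsion when the peripheral eigenvalues are $\pm1$, and the quotient is the 1-loop system. This kind of comparison is the method of Ming and Wu~\cite{MW}, who evaluate elements of $\mathfrak{sl}_2(\BC)$ as vector fields at points of the sphere at infinity and recover the flattening monomial of~\cite{DG} from a change of basis. It was preceded by Siejakowski's cohomological reading of the gluing equations~\cite{Sie}. Here we carry it out for a general representation, with quotients at the vertices chosen so that evaluation is injective, and over a field where the cusps are acyclic. The quotient complex is then computed by residues for symmetric powers, and by Fock--Goncharov coordinates~\cite{FG} for adjoint representations.

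A different route to general $n$ is sketched in~\cite[\S4]{GY23}. We do not claim that $\bE_n$ is the matrix to which it would lead. Nor do we treat non-acyclic torsions normalized by peripheral curves, which are the subject of~\cite{MW}.

\section{Preliminaries}
\label{sec.prelim}

Write $\pi=\pi_1(M)$, let $[\gamma]\in H$ be the class of $\gamma\in\pi$, and let $K$ be the fraction field of $\BC[H]$. Let $\wT$ be the lift of $\calT$ to the universal cover $\widetilde M$. By a \emph{simplex} we mean an edge, a face or a tetrahedron; $\pi$ acts freely on the simplices of $\wT$. We fix a lift of each simplex of $\calT$, and all products over simplices of $\calT$ are evaluated on these lifts. There are $N$ edges and $2N$ faces, and each edge has as many incidences with faces as with tetrahedra.

\subsection{Torsion}
\label{sub.torsion}

A \emph{volume form} on a finite-dimensional vector space is a generator of the top exterior power of its dual; on the zero space it is a nonzero scalar. A short exact sequence is \emph{unimodular} if the middle volume form is, up to sign, the product of the other two. An acyclic complex with volume forms has a torsion $\tau$, which we consider up to sign. We normalize it so that an isomorphism $\partial\colon C_d\to C_{d-1}$ has torsion $(\det\partial)^{(-1)^d}$. We use two standard properties~\cite{Mil66}.
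\begin{itemize}
\item[(T1)] Torsion is multiplicative in short exact sequences of acyclic complexes that are unimodular in each degree.
\item[(T2)] Multiplying the volume form of $C_d$ by $u$ multiplies $\tau$ by $u^{(-1)^{d+1}}$.
\end{itemize}

Let $V$ be a complex representation of $\pi$ that preserves a volume form. Let $C_*(M;V)$ be the coinvariants of $C_*(\widetilde M)\otimes V\otimes K$, where $\gamma$ acts on $K$ by $[\gamma]^{-1}$. Its torsion $\tau_V\in K$ is defined up to $\pm H$, and is set to $0$ if the complex is not acyclic. Symmetric powers and adjoint representations give $\tau_{n,\rho}$ and $\tau_{\Ad\rho}$. These representations are self-dual, so $\tau_V$ is invariant up to $\pm H$ under the involution $h\mapsto h^{-1}$ of $H$. (This is Milnor's duality~\cite{Mil62} combined with Lemma~\ref{lem.torus} below; see also~\cite{FKK}.) Hence it does not matter whether we twist by $[\gamma]$ or by $[\gamma]^{-1}$.

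We can compute $\tau_V$ on the 2-dimensional spine dual to $\calT$. If $\det\partial_1'$ is a nonzero maximal minor of $\partial_1$ and $\det\partial_2'$ is the complementary minor of $\partial_2$, then
\be
\label{eqn.wada}
\tau_V\doteq\det\partial_2'/\det\partial_1' ,
\ee
whether or not the complex is acyclic. The same formula gives the one-variable torsion after substituting $h\mapsto t^{\alpha(h)}$. If $\alpha\ne0$, or if $V$ has no coinvariants, then $\partial_1$ remains surjective over $\BC(t)$, so we can choose a minor $\det\partial_1'$ that survives the substitution. In these cases, \emph{an identity $\tau_V\doteq\delta$ with $\delta\in\BC[H]$ implies the corresponding one-variable identity.}

\subsection{Ptolemy and face equations}
\label{sub.eqns}

A \emph{Ptolemy assignment} is a $\BC^*$-valued function $c$ on the oriented edges of $\calT$ that changes sign with the orientation and satisfies
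\be
\label{eqn.ptolemy}
c_{01}c_{23}-c_{02}c_{13}+c_{03}c_{12}=0
\ee
in each tetrahedron. Give each face a variable $\theta$, and write $\theta_i$ for the variable on the face $f_i$ opposite to vertex $i$. If $f_i$ has vertices $a<b<d$, its \emph{face equation} is
\be
\label{eqn.face}
E_i:=c_{bd}\,\theta_a-c_{ad}\,\theta_b+c_{ab}\,\theta_d=0 .
\ee
A boundary obstruction class is represented by a $\{\pm1\}$-valued cocycle $\nu$ on the short edges of the truncated triangulation. It inserts signs into~\eqref{eqn.ptolemy} and~\eqref{eqn.face}; see~\cite[\S2.4]{DGY}.

With or without $\nu$, the assignment $c$ defines an $\SL_2(\BC)$-cocycle on the truncated triangulation~\cite{GTZ,Yoon19}. Long edges carry antidiagonal matrices with lower left entry $c(e)$, and short edges carry upper triangular matrices with diagonal entries $\nu$. Develop this cocycle and take first columns. This gives $\rho_c$ and an equivariant family of vectors $v_{p,e}\in\BC^2$, one for each end $p$ of each edge $e$ of $\wT$. We have $c(e)=\det(v_{p,e},v_{q,e})$ for $e=[p,q]$, and the vectors at the ends of a short edge differ by the sign $\nu$. For each ideal vertex $p$, let $v_p$ be one of the two vectors $\pm v_{p,e}$. Then
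\be
\label{eqn.vectors}
\rho_c(\gamma)v_p=\pm v_{\gamma p},\qquad c_{pq}:=\det(v_p,v_q)=\pm c(e)\ne0 .
\ee

This choice removes the signs from the equations on $\wT$. Indeed, in a tetrahedron write $v_{i,[ij]}=\epsilon_{ij}v_i$, so that the values of $\nu$ are the products $\epsilon_{ij}\epsilon_{il}$. In the signed equations of~\cite{DGY}, substitute $c(e_{ij})=\epsilon_{ij}\epsilon_{ji}c_{ij}$, and substitute $\theta(f^+)=\epsilon_{ba}\epsilon_{db}\epsilon_{ad}\,\theta_f$ for a face $f$ with vertices $a<b<d$. Each equation becomes~\eqref{eqn.ptolemy} or~\eqref{eqn.face}, up to an overall sign. The twisted identification of the face variables becomes
\be
\label{eqn.thetatwist}
\theta_{\gamma f}=\epsilon(\gamma,f)\,[\gamma]\,\theta_f ,
\ee
where $\epsilon(\gamma,f)$ is the product of the signs in the first equation of~\eqref{eqn.vectors} at the three vertices of $f$.

\subsection{Representations of higher rank}
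\label{sub.flags}

A \emph{frame} is a basis $A=(v^1,\dots,v^r)$ of $\BC^r$ of determinant $1$. It determines a complete flag. Suppose we are given a frame $A_p$ at each ideal vertex $p$ of $\wT$.

A \emph{lattice point} of a simplex $[p_0,\dots,p_d]$ is a tuple $s=(s_0,\dots,s_d)$ of integers with $0\le s_i<r$ and sum $r$. We identify it with the point having barycentric coordinates $s/r$, so it is shared by all simplices containing that point. Its Ptolemy coordinate is
\[
c_s=\det\big(v_{p_0}^1,\dots,v_{p_0}^{s_0},\ \dots,\ v_{p_d}^1,\dots,v_{p_d}^{s_d}\big).
\]
Reordering the vertices changes $c_s$ at most by a sign. The frames, or their flags, are \emph{generic} if no $c_s$ vanishes.

For each $a\in\BZ_{\ge0}^4$ with sum $r-2$, let $a_{ij}$ be the lattice point of a tetrahedron obtained by adding $1$ to the entries $i$ and $j$ of $a$. The Pl\"ucker relations give
\be
\label{eqn.Pa}
P_a:=c_{a_{01}}c_{a_{23}}-c_{a_{02}}c_{a_{13}}+c_{a_{03}}c_{a_{12}}=0 .
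\ee
There are $\binom{r+1}{3}N$ such equations on $\calT$, and equally many lattice points.

We use the following descriptions from~\cite{GTZ,GGZ}, which may be taken as definitions.
\begin{itemize}
\item An \emph{$\SL_r(\BC)$-Ptolemy assignment} $c$, possibly with an obstruction class, consists of the coordinates of generic frames such that $\rho_c(\gamma)A_p=\pm A_{\gamma p}$ modulo right multiplication by upper unitriangular matrices. Here $\rho_c$ is a representation into $\SL_r(\BC)$ or, for even $r$, into $\SL_r(\BC)/\{\pm1\}$. For $r=2$ this includes~\eqref{eqn.vectors}.
\item A \emph{solution $z$ of the $\PGL_r(\BC)$ gluing equations} corresponds to a representation $\rho_z\colon\pi\to\PGL_r(\BC)$ with an equivariant family of generic flags. Its shapes are $z_{\Delta,a}=c_{a_{03}}c_{a_{12}}/(c_{a_{02}}c_{a_{13}})$, computed in $\Delta$ with any frames for these flags.
\end{itemize}

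\subsection{Polynomials}
\label{sub.polys}

\begin{definition}[\cite{GY23,DGY}]
\label{def.F}
In each tetrahedron $\Delta$ of $\calT$ choose an edge $e_\Delta$, and take the equations~\eqref{eqn.face} of the two faces containing it. Let $\bF$ be the matrix of these $2N$ equations in $2N$ unknowns, with the identifications~\eqref{eqn.thetatwist}. Then
\[
\delta_{2,c}=\prod_e c(e)^{-1}\prod_\Delta c(e_\Delta)^{-1}\,\det\bF .
\]
\end{definition}

\begin{definition}
\label{def.J}
Write the differentials $dP_a$ in the variables $y_s=dc_s/c_s$:
\be
\label{eqn.dP}
dP_a=c_{a_{01}}c_{a_{23}}(y_{a_{01}}+y_{a_{23}})-c_{a_{02}}c_{a_{13}}(y_{a_{02}}+y_{a_{13}})+c_{a_{03}}c_{a_{12}}(y_{a_{03}}+y_{a_{12}}).
\ee
Let $\bJ$ be the square matrix of these linear forms on the chosen lifts of the tetrahedra, with the identifications $y_{\gamma s}=[\gamma]y_s$. For an $\SL_r(\BC)$-Ptolemy assignment $c$, put
\[
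\delta_{\Ad,c}=\prod_s c_s^{-2}\,\det\bJ ,
\]
where $s$ runs over the lattice points of $\calT$.
\end{definition}

Equivalently, $\delta_{\Ad,c}$ is $\prod_s c_s^{-1}$ times the determinant of the twisted Jacobian $\partial P/\partial c$. For $r=2$ this is the definition of $\delta_{3,c}$. In~\cite{DGY} the identifications appear as extra rows of the matrices for $\delta_{2,c}$ and $\delta_{3,c}$. Eliminating those rows gives $\bF$ and $\partial P/\partial c$, specialized at $\alpha$.

We now define $\bE_n$. Let $S_d$ be the space of binary forms of degree $d$, with $S_{-1}=0$ and with the action $g\cdot\phi=\phi\circ g^{-1}$ of $\SL_2(\BC)$. Call a basis $(\ell,\ell')$ of $S_1$ \emph{unimodular} if it has determinant $1$. The monomials in such a basis give a volume form on $S_d$ that does not depend on the basis; $S_{-1}$ gets the volume form $1$.

Let $k=\lceil n/2\rceil$ and $\ell_p=\det(v_p,\cdot)$. For a simplex $\sigma$ of $\wT$ with $|\sigma|$ vertices, put
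\[
L_\sigma=\prod_{p\in\sigma}\ell_p^k,\qquad R_\sigma=L_\sigma^{-1}\,S_{k|\sigma|-n-1}.
\]
This is a space of rational functions of degree $-n-1$, and it depends only on the lines $\BC v_p$. It has dimension $k|\sigma|-n$, and we give it the volume form of the numerators. If $\sigma'\subset\sigma$ then $R_{\sigma'}\subset R_\sigma$.

Let $R^d$ be the space of alternating cochains $\sigma\mapsto\phi_\sigma\in R_\sigma\otimes K$ on the $d$-simplices of $\wT$ that satisfy $\phi_{\gamma\sigma}=[\gamma]\,\rho_c(\gamma)\cdot\phi_\sigma$. The chosen lifts give $R^d$ a volume form, and the simplicial coboundary gives a complex
\be
\label{eqn.R}
R^1\xrightarrow{\ d^1\ }R^2\xrightarrow{\ d^2\ }R^3 .
\ee
In terms of the numerators $\Theta_f=L_f\phi_f$, the equation $d^2\phi=0$ is~\eqref{eqn.higher}.

\begin{definition}
\label{def.E}
If $n$ is even, then $R^1=0$, and $\bE_n$ is the $nN\times nN$ matrix of $d^2$.

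If $n$ is odd, then $k\ge2$ and $\Theta_f\in S_k\otimes K$. For each chosen edge $e=[p,q]$, pick a face $f=[p,q,o]$ containing it. Pick a linear functional $\Lambda_e$ on $S_k$ with values $0,0,1$ on the linearly independent forms $\ell_p^k,\ell_q^k,\ell_o^k$. Then $\bE_n$ is the $(n+3)N\times(n+3)N$ matrix of $d^2$ together with the $N$ functionals $\phi\mapsto\Lambda_e(\Theta_f)$.
\end{definition}

These matrices can be written down from $c$ alone. On each simplex use a unimodular basis $(\ell_p,\ell_q/c_{pq})$ and the relation $c_{pq}\ell_o=c_{oq}\ell_p+c_{po}\ell_q$. For $\Lambda_e$ one may take $c_{pq}^k/(k\,c_{oq}^{k-1}c_{po})$ times the coefficient of $\ell_p^{k-1}\ell_q$. All entries are then Laurent polynomials in the $c(e)$ with coefficients in $\BQ[H]$.

\section{Arbitrary triangulations}
\label{sec.main}

\subsection{Torsion polynomials}
\label{sub.torpoly}

In this section we reduce $\tau_V$ to the torsion of a smaller complex. We begin with the boundary.

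\begin{lemma}
\label{lem.torus}
For any local system $Q$ of complex vector spaces on $\partial M$, the complex of $\partial M$ with coefficients in $Q\otimes K$ is acyclic. If $Q$ has a volume form that is parallel up to sign, then its torsion is $\doteq1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\partial M$. The kernel of $H_1(\partial M;\BQ)\to H_1(M;\BQ)$ is isotropic for the intersection form, so $\pi_1(\Sigma)$ has a basis $a,b$ with $[a]\ne1$. Then $a-1$ acts invertibly on $Q\otimes K$. In the standard cell structure of $\Sigma$ the boundary maps are $(1-b,\,a-1)$ and $(a-1,\,b-1)$. Hence the complex is acyclic, with torsion $\det(a-1)/\det(a-1)=1$. Another cell structure, or other lifts of the cells, changes this by $\pm$ the determinant of the holonomy of a loop.
\end{proof}

Suppose that we are given a subspace $W_p\subset V$ for each ideal vertex $p$ of $\wT$, with
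\be
\label{eqn.W}
\gamma W_p=W_{\gamma p},\qquad W_p\cap W_q=0\quad\text{for every edge $[p,q]$.}
\ee
Put $Q_p=V/W_p$; these spaces form a local system $Q$ on $\partial M$. For each simplex $\sigma$ define $T_\sigma$ by the exact sequence
\be
\label{eqn.T}
0\to V\to\bigoplus_{p\in\sigma}Q_p\to T_\sigma\to0 .
\ee
Choose any volume forms $\omega_p$ on the $Q_p$, and let $\omega_\sigma$ be the form on $T_\sigma$ that makes~\eqref{eqn.T} unimodular.

For $\sigma'\subset\sigma$, forgetting vertices induces a map $T_\sigma\to T_{\sigma'}$. If $\sigma$ has exactly one vertex $p$ outside the simplex $\sigma'$, then comparing the two sequences~\eqref{eqn.T} shows that
\be
\label{eqn.add}
0\to Q_p\to T_\sigma\to T_{\sigma'}\to0\quad\text{is exact and unimodular.}
\ee

Any equivariant family of spaces $X_\sigma$ with compatible restriction maps defines a complex $C(X)$ in degrees $1,2,3$. The group $C_d(X)$ consists of the coinvariants of the oriented $d$-chains of $\wT$ with coefficients in $X_\sigma\otimes K$, and the differential is the simplicial boundary. Thus $C_d(X)$ is the sum of the spaces $X_\sigma\otimes K$ over the chosen lifts.

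The cells of the cusp triangulation of $\partial M$ are the pairs $(\sigma,p)$, where $\sigma$ is a chosen lift and $p$ is one of its vertices. Give the cell $(\sigma,p)$ the form $\omega_p$, and let $\tau_\partial$ be the resulting torsion of $\partial M$ with coefficients in $Q\otimes K$. By Lemma~\ref{lem.torus},
\be
\label{eqn.taubd}
\tau_\partial\doteq1\quad\text{if the forms $\omega_p$ are equivariant up to sign.}
\ee

\begin{proposition}
\label{prop.main}
The complex $C_*(M;V)$ is acyclic if and only if $C(T)$ is. In that case, if $\omega'_\sigma$ are any volume forms on the $T_\sigma$ and $\omega_\sigma=u_\sigma\omega'_\sigma$, then
\[
\tau_V\doteq\tau_\partial^{-1}\;\tau\big(C(T),\omega'\big)^{-1}\prod_{\sigma}u_\sigma^{(-1)^{\dim\sigma}},
\]
where $\sigma$ runs over the simplices of $\calT$.
\end{proposition}

\begin{proof}
The sequences~\eqref{eqn.T} are equivariant and commute with restriction, so they give a unimodular short exact sequence of complexes. The first complex is $C_*(M,\partial M;V)$, for the cell structure by truncated tetrahedra. The second is the cellular complex of the cusp triangulation with coefficients in $Q\otimes K$, shifted up by one degree. It is therefore acyclic, with torsion $\tau_\partial^{-1}$. So the first complex is acyclic exactly when $C(T)$ is, and then (T1) gives
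\[
\tau(M,\partial M;V)\;\tau\big(C(T),\omega\big)\doteq\tau_\partial^{-1}.
\]
Apply Lemma~\ref{lem.torus} to $V$, and (T1) to the pair $(M,\partial M)$. This shows that $C_*(M;V)$ and $C_*(M,\partial M;V)$ are acyclic together and have the same torsion. Finally, pass from $\omega$ to $\omega'$ by (T2).
\end{proof}

A factor common to all $u_\sigma$ cancels from the product, because $-N+2N-N=0$. So we only need to know the $u_\sigma$ up to such a factor.

\subsection{Proof of Theorem~\ref{thm.2}}
\label{sub.sym}

Take $V=S_{n-1}$ and $W_p=\ell_p^kS_{n-1-k}$. Condition~\eqref{eqn.W} holds because $2k>n-1$. Complete $\ell_p$ to a unimodular basis $(\ell_p,\ell'_p)$. Let $\omega_p$ be the volume form of the basis $\ell_p^i\ell_p'^{\,n-1-i}$, $0\le i<k$, of $Q_p$. It does not depend on $\ell_p'$, and replacing $v_p$ by $bv_p$ multiplies it by $b^{k(n-k)}$.

For $g\in S_{n-1}$ and $\phi\in R_\sigma$, the product $g\phi\,(x\,dy-y\,dx)$ is a rational 1-form on $\BC P^1$. Define
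\[
\big\langle(g_p)_{p\in\sigma},\phi\big\rangle=\sum_{p\in\sigma}\Res_{[v_p]}\;g_p\,\phi\,(x\,dy-y\,dx).
\]
Since $\phi$ has poles of order at most $k$, this depends only on the class of $g_p$ in $Q_p$. By the residue theorem it vanishes on the image of $V$. We obtain an equivariant pairing between $T_\sigma$ and $R_\sigma$, under which the restriction $T_\sigma\to T_{\sigma'}$ is adjoint to the inclusion $R_{\sigma'}\subset R_\sigma$.

\begin{lemma}
\label{lem.sym}
The pairing is perfect. Let $\omega'_\sigma$ be dual to the volume form of $R_\sigma$. Then there is a constant $\kappa$ such that, for all simplices $\sigma$ of $\wT$,
\[
u_\sigma=\pm\kappa\prod_{[p,q]\subset\sigma}c_{pq}^{k^2}.
\]
\end{lemma}

\begin{proof}
If $\phi\in R_\sigma$ has a pole of order $j\geq 1$ at $[v_p]$, then it pairs non-trivially with $\ell_p^{j-1}\ell_p'^{\,n-j}\in Q_p$. A function of negative degree without poles is zero. As $T_\sigma$ and $R_\sigma$ both have dimension $k|\sigma|-n$, the pairing is perfect.

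Let $\sigma$, $\sigma'$ and $p$ be as in~\eqref{eqn.add}, and put $d=k|\sigma|-n-1$. The inclusion $R_{\sigma'}\subset R_\sigma$ multiplies numerators by $\ell_p^k$. So the functions $\ell_p^j\ell_p'^{\,d-j}/L_\sigma$ with $0\le j<k$ form a basis of $R_\sigma/R_{\sigma'}$ of unit volume. In the coordinate $w=\ell_p/\ell'_p$, the pairing of the $i$-th basis vector of $Q_p$ with the $j$-th of these functions is
\[
\pm\Res_{w=0}\frac{w^{i+j-k}\,dw}{\prod_{q\in\sigma'}(\pm c_{pq}+b_qw)^k}
\]
for some constants $b_q$. This is $0$ if $i+j\ge k$, and it is $\pm\prod_q c_{pq}^{-k}$ if $i+j=k-1$. The determinant of this $k\times k$ matrix is therefore $\pm\prod_qc_{pq}^{-k^2}$, and~\eqref{eqn.add} gives
\[
u_\sigma=\pm u_{\sigma'}\prod_{q\in\sigma'}c_{pq}^{k^2}.
\]
Hence $u_\sigma/\prod_{[p,q]\subset\sigma}c_{pq}^{k^2}$ takes the same value, up to sign, on incident simplices. It is constant up to sign because $\widetilde M$ is connected.
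\end{proof}

Thus $C(T)$ is dual to the complex~\eqref{eqn.R}. If $n$ is even, it is acyclic exactly when $\det\bE_n\ne0$, and then $\tau(C(T),\omega')^{-1}=\pm\det\bE_n$.

The same is true if $n$ is odd. To see this, let $\psi\in R^1$, and let $e=[p,q]$ and $f=[p,q,o]$ be as in Definition~\ref{def.E}. The numerator of $(d^1\psi)_f$ is a linear combination of $\ell_p^k,\ell_q^k,\ell_o^k$, in which the coefficient of $\ell_o^k$ is the numerator of $\psi_e$. So the map $\Lambda\colon R^2\to K^N$ formed by the $\Lambda_e$ is a left inverse of $d^1$. The complex~\eqref{eqn.R} then splits unimodularly into the identity of $K^N$ and the map $d^2\colon\ker\Lambda\to R^3$. The determinant of the latter is $\pm\det\bE_n$.

Proposition~\ref{prop.main} now gives, in both the acyclic and the non-acyclic case,
\be
\label{eqn.symgeneral}
\tau_{n,\rho}\doteq\tau_\partial^{-1}\,\Pi^{k^2}\det\bE_n,\qquad
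\Pi=\prod_\sigma\prod_{[p,q]\subset\sigma}c_{pq}^{(-1)^{\dim\sigma}} .
\ee
So far we have used only that the lines $\BC v_p$ are equivariant and are distinct at the ends of each edge. For a Ptolemy assignment,~\eqref{eqn.vectors} and~\eqref{eqn.taubd} give $\tau_\partial\doteq1$. Moreover, the contributions of the faces and the tetrahedra to $\Pi$ cancel, leaving $\Pi=\pm\prod_ec(e)^{-1}$. This proves Theorem~\ref{thm.2}.\qed

\subsection{Proof of Theorem~\ref{thm.3}(a)}
\label{sub.ad}

Let $\rho\colon\pi\to\PGL_r(\BC)$ have an equivariant family of generic flags, and let $A_p$ be any frames for them. Take $V=\mathfrak{sl}_r(\BC)$, and let $W_p$ consist of the elements that are strictly upper triangular in the frame $A_p$. The flags at the ends of an edge are transverse, so~\eqref{eqn.W} holds.

The matrix entries $X_{ij}$ in the frame $A_p$, with $i\ge j$ and $j<r$, are coordinates on $Q_p$. Let $\omega_p$ be their exterior product. Replacing $A_p$ by $A_pb$, with $b\in\SL_r(\BC)$ upper triangular, multiplies $\omega_p$ by
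\be
\label{eqn.mu}
\prod_{i>j}b_{jj}/b_{ii}=\mu(b)^2,\qquad\text{where}\quad\mu(b)=\prod_{j=1}^{r-1}b_{11}\cdots b_{jj}.
\ee

Let $Y_\sigma$ be the space of functions on the lattice points of the closed simplex $\sigma$, with its standard volume form. Move each frame $A_p$ by $\exp(\varepsilon X_p)$ and differentiate the functions $\log c_s$ at $\varepsilon=0$. This defines a linear map $\bigoplus_{p\in\sigma}Q_p\to Y_\sigma$ that vanishes on $V$, hence a map $T_\sigma\to Y_\sigma$. It commutes with restriction. It is also equivariant, since it depends only on the flags.

For a tetrahedron $\Delta$, the linear forms~\eqref{eqn.dP} give a map $dP$ from $Y_\Delta$ to $Z_\Delta=\BC^{\binom{r+1}3}$. Let $\Gamma_\sigma$ be the product of the $c_s$ over the lattice points in the interior of $\sigma$. For opposite edges $[i,j]$ and $[i',j']$ of $\Delta$, the points $a_{ij}$ are exactly the lattice points with $s_i,s_j\ge1$, so
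\be
\label{eqn.quad}
\prod_a c_{a_{ij}}c_{a_{i'j'}}=\pm\Gamma_{[i,j]}\,\Gamma_{[i',j']}\,\Gamma_\Delta^2\prod_{f\subset\Delta}\Gamma_f .
\ee

\begin{lemma}
\label{lem.ad}
The map $T_\sigma\to Y_\sigma$ is an isomorphism for edges and faces, and the sequence $0\to T_\Delta\to Y_\Delta\to Z_\Delta\to0$ is exact for tetrahedra. Let $\omega'_\sigma$ be the induced volume forms. Then there is a constant $\kappa$ such that, up to sign,
\[
u_e=\kappa\,\Gamma_e^2,\qquad u_f=\kappa\prod_{e\subset f}\Gamma_e,\qquad
u_\Delta=\kappa\,\Gamma_\Delta^2\prod_{f\subset\Delta}\Gamma_f\prod_{e\subset\Delta}\Gamma_e .
\]
\end{lemma}

\begin{proof}
\emph{Edges.} We have $\dim T_e=2\big(\binom{r+1}2-1\big)-(r^2-1)=r-1=\dim Y_e$. An element $X$ that is diagonal in the frame at one end of $e$ gives $y_{(j,r-j)}=X_{11}+\dots+X_{jj}$. So the map is surjective, hence bijective.

\emph{Faces.} Let $f=[p_0,p_1,p]$ and $e=[p_0,p_1]$, and let $e',e''$ be the other two edges of $f$. Write the three frames as $(x^i)$, $(w^i)$ and $(v^i)$. We compute the Jacobian of the coordinates $c_s$ with $s_2\ge1$ along $Q_p$.

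For $1\le j<r$, put $d=r-j+1$. The $j$-th column of $X\in Q_p$ is a vector $\xi$ in the $d$-dimensional space $U=\BC^r/\langle v^1,\dots,v^{j-1}\rangle$. There are $d$ lattice points with $s_2=j$, and their coordinates depend only on $v^1,\dots,v^j$. The Jacobian is thus block triangular. Its $j$-th diagonal block consists of the functionals
\[
\lambda_i(\xi)=\det(x^1,\dots,x^i,\ w^1,\dots,w^{d-1-i},\ v^1,\dots,v^{j-1},\ \xi),\qquad 0\le i<d,
\]
on $U$. The vectors $x^1,\dots,x^d$ form a basis of $U$ of volume $\pm c_{(d,0,j-1)}$, where $c_{(r,0,0)}=1$. We have $\lambda_i(x^l)=0$ for $l\le i$, and $\lambda_i(x^{i+1})=\pm c_{(i+1,\,d-1-i,\,j-1)}$. So the block has determinant $\pm\prod_{i=1}^{d-1}c_{(i,\,d-i,\,j-1)}$. The product over $j$ is $\pm\Gamma_e\Gamma_f$.

Passing to logarithmic coordinates divides this by $\Gamma_f\Gamma_{e'}\Gamma_{e''}$. Hence $Q_p$ maps isomorphically onto $\ker(Y_f\to Y_e)$, with determinant $\pm\Gamma_e/(\Gamma_{e'}\Gamma_{e''})$. By~\eqref{eqn.add}, the map $T_f\to Y_f$ is an isomorphism and
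\[
u_f/(\Gamma_e\Gamma_{e'}\Gamma_{e''})=\pm u_e/\Gamma_e^2 .
\]
This holds for every edge of every face, so by connectedness both sides equal a constant $\pm\kappa$.

\emph{Tetrahedra.} Let $\Delta=[0,1,2,3]$, and let $Y'$ be the space of functions on the lattice points of $f_0\cup f_1$. These two faces meet in the edge $e=[2,3]$. Add the vertices $0$ and $1$ to $e$ using~\eqref{eqn.add}. By the case of faces, $T_\Delta\to Y'$ is an isomorphism, and $\omega_\Delta$ is the standard volume form of $Y'$ multiplied by
\be
\label{eqn.twofaces}
u_{f_0}u_{f_1}/u_e=\pm\kappa\,\Gamma_{[0,2]}\Gamma_{[0,3]}\Gamma_{[1,2]}\Gamma_{[1,3]} .
\ee

The lattice points outside $f_0\cup f_1$ are the points $a_{01}$, one for each $a$. In $dP_a$ the variable $y_{a_{01}}$ has coefficient $c_{a_{01}}c_{a_{23}}$, and every other variable has a smaller value of $s_0+s_1$. So the restriction of $dP$ to $\ker(Y_\Delta\to Y')$ is triangular, with determinant $\pm\prod_ac_{a_{01}}c_{a_{23}}\ne0$. Therefore $dP$ is surjective and its kernel projects isomorphically onto $Y'$. The image of $T_\Delta$ lies in this kernel by~\eqref{eqn.Pa}, which proves exactness. Finally, $u_\Delta$ is the product of~\eqref{eqn.twofaces} and $\prod_ac_{a_{01}}c_{a_{23}}$, and~\eqref{eqn.quad} gives the stated formula.
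\end{proof}

Let $Z$ be the sum of the spaces $Z_\Delta\otimes K$ over the chosen lifts, and consider the complex
\[
B:\qquad C_3(Y)\xrightarrow{\ (\partial,\,dP)\ }C_2(Y)\oplus Z\xrightarrow{\ (\partial,\,0)\ }C_1(Y).
\]
By Lemma~\ref{lem.ad}, it contains $(C(T),\omega')$ unimodularly, and the quotient is the identity map of $Z$.

On the other hand, $C(Y)$ is a direct sum over the lattice points $s$ of $\calT$. The summand of $s$ has as basis the simplices of $\wT$ that contain a fixed lift of $s$. It is the cellular cochain complex of a closed dual cell, which is a polygon, a segment or a point. So it is defined over $\BZ$, and its only integral homology is a copy of $\BZ$ in degree $3$. This is generated by the sum of the oriented tetrahedra containing the lift of $s$.

Let $Y^0\subset C_3(Y)$ be the span of these cycles. Then $Y^0\to Z$ is a subcomplex of $B$, and its differential is $\bJ$, up to the involution of $H$. The quotient comes from an acyclic complex of free abelian groups, so its torsion is $\doteq1$. By (T1), the complex $C(T)$ is acyclic exactly when $\det\bJ\ne0$, and then $\tau(C(T),\omega')^{-1}\doteq\det\bJ$. Proposition~\ref{prop.main} gives
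\be
\label{eqn.adgeneral}
\tau_{\Ad\rho}\doteq\tau_\partial^{-1}\,\det\bJ\;\prod_e\Gamma_e^{-2}\;\prod_f\prod_{e\subset f}\Gamma_e\;\prod_\Delta\Big(\Gamma_\Delta^2\prod_{f\subset\Delta}\Gamma_f\prod_{e\subset\Delta}\Gamma_e\Big)^{-1}.
\ee

Now let the frames come from a Ptolemy assignment. The forms $\omega_p$ are then equivariant by~\eqref{eqn.mu}, so $\tau_\partial\doteq1$. Also $\Gamma_{\gamma\sigma}=\pm\Gamma_\sigma$. Each face occurs twice in the tetrahedra, and each edge occurs equally often in faces and in tetrahedra. So the monomial in~\eqref{eqn.adgeneral} is $\pm\prod_\sigma\Gamma_\sigma^{-2}=\pm\prod_sc_s^{-2}$. This proves Theorem~\ref{thm.3}(a).\qed

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

The case $n=3$ is Theorem~\ref{thm.3}(a) with $r=2$. For $n=2$ we compare $\bF$ with $\bE_2$. Here $k=1$ and the numerators $\Theta_f$ are scalars. Substitute
\[
\Theta_{[a,b,d]}=c_{ab}c_{ad}c_{bd}\,\theta_{[a,b,d]} .
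\]
Then $\theta_f$ does not depend on the orientation of $f$, and the equivariance of $\phi_f=\Theta_f/L_f$ is exactly~\eqref{eqn.thetatwist}. This change of unknowns has determinant $\pm\prod_f\prod_{e\subset f}c(e)$.

Let $\mathcal E\in S_1\otimes K$ be the left-hand side of~\eqref{eqn.higher}. Evaluating it at $v_3$ gives
\[
\mathcal E(v_3)=c_{03}c_{13}c_{23}\,(c_{12}\theta_0-c_{02}\theta_1+c_{01}\theta_2)=c_{03}c_{13}c_{23}\,E_3 ,
\]
and in the same way $\mathcal E(v_i)=\pm E_i\prod_{l\ne i}c_{il}$ for each $i$. Let $f_i$ and $f_j$ be the faces containing $e_\Delta$. The map $\mathcal E\mapsto(\mathcal E(v_i),\mathcal E(v_j))$ has determinant $\pm c_{ij}$. So the map $\mathcal E\mapsto(E_i,E_j)$ has determinant $\pm c(e_\Delta)/\prod_{e\subset\Delta}c(e)$.

The products over faces and over tetrahedra cancel, and we get $\det\bF\doteq\prod_\Delta c(e_\Delta)\,\det\bE_2$. By Theorem~\ref{thm.2},
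\[
\delta_{2,c}\doteq\prod_ec(e)^{-1}\det\bE_2\doteq\tau_{2,\rho_c}.
\]

By Section~\ref{sub.torsion}, both identities specialize at every $\alpha\ne0$. If $\rho_c$ is irreducible, then $\BC^2$ and $\mathfrak{sl}_2(\BC)$ have no coinvariants, so the identities specialize at $\alpha=0$ as well. This proves Conjecture~\ref{conj.23}.\qed

\section{Arbitrary peripheral holonomy}
\label{sec.borel}

Formulas~\eqref{eqn.symgeneral} and~\eqref{eqn.adgeneral} hold with no condition on the peripheral holonomy. In this section we compute the factor $\tau_\partial$ in that generality.

\subsection{Flattenings}
\label{sub.flat}

A \emph{strong flattening} assigns an integer $\beta(\Delta,e)$ to each edge of each tetrahedron, with equal values on opposite edges. We regard these integers as angles at the corners of the cusp triangulation, measured in half-turns. They are required to add up to $1$ in each triangle and to $2$ around each vertex, and to have zero total turning along every peripheral curve. For an essential simple closed edge path, the last condition says that the angles on one side of the path add up to its number of edges. Strong flattenings always exist~\cite[Lemma~6.1]{Neu}.

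\begin{definition}
\label{def.G}
Let $z$ be a solution of the $\PGL_r(\BC)$ gluing equations. For each shape $z=z_{\Delta,a}$ put $\zeta=1/z$, $\zeta'=1/(1-z)$ and $\zeta''=1/(z(z-1))$. Let $\bG$ be the matrix of the linear forms
\[
\zeta\,(y_{a_{01}}+y_{a_{23}})+\zeta'\,(y_{a_{03}}+y_{a_{12}})+\zeta''\,(y_{a_{02}}+y_{a_{13}}),
\]
with the identifications $y_{\gamma s}=[\gamma]y_s$. Let $\beta,\beta',\beta''$ be the values of a strong flattening on the edges $[0,1]$, $[0,3]$, $[0,2]$ of $\Delta$. Then
\[
\delta_{\Ad,z}=\frac{\det\bG}{\prod_{\Delta,a}\zeta^{\beta}\,\zeta'^{\,\beta'}\,\zeta''^{\,\beta''}} .
\]
\end{definition}

The matrix $\bG$ is the transpose of the twisted Jacobian of the logarithmic gluing equations. For $r=2$, the polynomial $\delta_{\Ad,z}$ is the twisted 1-loop invariant of~\cite{GY21}.

Write $x_0,x_1,x_2$ for vertices, edges and triangles of the cusp triangulation, and also for their barycenters. In the barycentric subdivision of $\partial M$, consider the 1-chain
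\[
\xi=\sum_{x_0<x_2}\beta(x_0,x_2)\,[x_0,x_2]-\sum_{x_1<x_2}[x_1,x_2],
\]
where the sums run over incidences. The angle sums give $\partial\xi=-2\sum_x(-1)^{\dim x}x$.

Suppose a local system has a volume form $\omega_x$ over each cell $x$. The ratios $w([x,x'])=\omega_{x'}/\omega_x$ then form a multiplicative 1-cocycle $w$ on the barycentric subdivision.

\begin{lemma}
\label{lem.euler}
We have $\tau_\partial\doteq w(\xi)^{1/2}$, for either choice of square root.
\end{lemma}

\begin{proof}
We treat one torus $\Sigma$ at a time. By the computation in Lemma~\ref{lem.torus}, we can lift the cells $x$ to cells $\tilde x$ of $\widetilde\Sigma$ so that the torsion over the fraction field of $\BZ[\pi_1\Sigma]$ is $\pm1$. Specialize as in~\eqref{eqn.wada}. We find that every non-trivial local system of rank one has torsion $\pm1$, provided the volume forms on the cells $\tilde x$ are parallel in $\widetilde\Sigma$. The same holds for $Q\otimes K$, since commuting matrices can be triangularized.

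As $\chi(\Sigma)=0$, there is a 1-chain in $\widetilde\Sigma$ with boundary $-\sum_x(-1)^{\dim x}\tilde x$. Let $\xi_0$ be its projection to $\Sigma$; up to sign, it is an Euler chain in the sense of Turaev~\cite{Tur}. By (T2), for arbitrary volume forms the torsion of each of these local systems is
\be
\label{eqn.xi0}
\pm w(\xi_0),
\ee
up to an element of $H$ in the case of $Q\otimes K$. It remains to show that the cycle $\xi-2\xi_0$ is null-homologous.

Let $\gamma$ be an essential simple closed edge path in $\Sigma$, and choose a side of it. Let $a$ be the integral cocycle that counts crossings with a push-off of $\gamma$ to that side. Thus, for $x<x'$, we have $a([x,x'])=1$ if $x$ lies in $\gamma$ and $x'$ leaves $\gamma$ on the chosen side, and $a([x,x'])=0$ otherwise. The fundamental cycles of a spanning tree generate $H_1(\Sigma;\BZ)$, so such cocycles generate $H^1(\Sigma;\BZ)$. The number $a(\xi)$ is the sum of the angles on the chosen side of $\gamma$ minus the number of edges of $\gamma$. Hence $a(\xi)=0$.

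To find $a(\xi_0)$, take the rank one local system over $\BQ(\lambda)$ with $w=\lambda^a$. Its torsion is $\pm\lambda^{a(\xi_0)}$ by~\eqref{eqn.xi0}. Cut $\Sigma$ along $\gamma$ to obtain an annulus $A$, with inclusions $i_0,i_1\colon\gamma\to A$. There is a unimodular exact sequence
\[
0\to C_*(\gamma)\xrightarrow{\ i_0-\lambda^{\pm1}i_1\ }C_*(A)\to C_*(\Sigma;\lambda^a)\to0 .
\]
The first two complexes are untwisted and have free integral homology, so their torsions are $\pm1$ in integral homology bases. The first map is multiplication by $1-\lambda^{\pm1}$ on both $H_0$ and $H_1$. These two factors cancel in Milnor's product formula for complexes with homology~\cite{Mil66}, so the third complex has torsion $\pm1$. Hence $a(\xi_0)=0$, and $\xi-2\xi_0$ is null-homologous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.3}(b)}
\label{sub.thm3b}

Choose frames $A_p$ for the flags of $z$. Orient the edges of $\calT$, and put
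\be
\label{eqn.Omega}
\Omega=\prod_e\Gamma_e^{-2}\;\prod_f\prod_{e\subset f}\Gamma_e\;\prod_\Delta\prod_{e\subset\Delta}\Gamma_e^{\beta(\Delta,e)-1}.
\ee
As always, the outer products run over the chosen lifts and the inner ones over their edges.

By~\eqref{eqn.Pa}, the triple $(\zeta,\zeta',\zeta'')$ is proportional to $(c_{a_{01}}c_{a_{23}},\ c_{a_{03}}c_{a_{12}},\ -c_{a_{02}}c_{a_{13}})$, as in~\cite{Yoon21} for $r=2$. So each row of $\bG$ is a multiple of the corresponding row of $\bJ$. Since $\beta+\beta'+\beta''=1$, these multiples cancel in $\delta_{\Ad,z}$, and~\eqref{eqn.quad} gives
\[
\delta_{\Ad,z}\doteq\det\bJ\;\prod_\Delta\Big(\Gamma_\Delta^2\prod_{f\subset\Delta}\Gamma_f\prod_{e\subset\Delta}\Gamma_e^{\beta(\Delta,e)}\Big)^{-1}.
\]
Comparing with~\eqref{eqn.adgeneral}, we obtain $\tau_{\Ad\rho_z}\doteq\tau_\partial^{-1}\,\Omega\,\delta_{\Ad,z}$. It remains to prove that $\tau_\partial\doteq\Omega$.

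Each cell $x=(\sigma,p)$ of the cusp triangulation carries the frame $A_x=A_p$. For an incidence $x<x'$, parallel transport gives $A_{x'}=A_xb$, where $b\in\SL_r(\BC)$ is upper triangular and is defined up to the center. Put $m([x,x'])=\mu(b)$. Since $\mu=\pm1$ on the center, $m$ is a cocycle with values in $\BC^*/\{\pm1\}$. By~\eqref{eqn.mu} we have $w=m^2$, so Lemma~\ref{lem.euler} gives $\tau_\partial\doteq m(\xi)$.

Changing the frame at one end of an edge $e$ by $b$ multiplies $\Gamma_e$ by $\mu(b)$. Use this to express every factor of~\eqref{eqn.Omega} through the value of $\Gamma_e$ on the chosen lift of $e$. That value occurs with total exponent $0$, because the angles around $e$ add up to $2$. What remains is $\Omega=\pm m(\xi')$, where
\[
\xi'=\sum_{x_0<x_1}[x_0,x_1]+\sum_{x_0<x_2}\big(\beta(x_0,x_2)-1\big)[x_0,x_2].
\]
Now
\[
\xi'-\xi=\sum_{x_0<x_1}[x_0,x_1]+\sum_{x_1<x_2}[x_1,x_2]-\sum_{x_0<x_2}[x_0,x_2].
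\]
This is the boundary of the sum of the positively oriented triangles $[x_0,x_1,x_2]$ of the barycentric subdivision, since each edge of the subdivision lies in exactly one of them. Hence $\Omega=\pm m(\xi)\doteq\tau_\partial$.\qed

\medskip
The same computation completes~\eqref{eqn.symgeneral}. The definition of $\bE_n$ makes sense, word for word, in the following setting.

\begin{theorem}
\label{thm.borel}
Let $\rho\colon\pi\to\SL_2(\BC)$, and let $\BC v_p$ be an equivariant family of lines that are distinct at the ends of each edge of $\wT$. Define $\Pi$ by~\eqref{eqn.symgeneral}, and define $\Omega$ by~\eqref{eqn.Omega} with $\Gamma_{[p,q]}=\det(v_p,v_q)$ on oriented edges. Then for all $n\ge2$,
\[
\tau_{n,\rho}\doteq\Pi^{k^2}\,\Omega^{-k(n-k)/2}\,\det\bE_n ,
\]
where either square root may be used if $k(n-k)$ is odd.
\end{theorem}

\begin{proof}
Here $r=2$ and $\rho$ takes values in $\SL_2(\BC)$. So the cocycle $m$ takes values in $\BC^*$, and the argument above gives $\Omega=m(\xi)$ with no sign. For the volume forms of Section~\ref{sub.sym} we have $w=m^{k(n-k)}$. Lemma~\ref{lem.euler} gives $\tau_\partial\doteq\Omega^{k(n-k)/2}$, and we substitute this in~\eqref{eqn.symgeneral}.
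\end{proof}

\section{Examples}
\label{sec.examples}

We illustrate the formulas on the figure-eight knot complement. Let $\eta=e^{\pi i/3}$ and
\[
v_0=(1,0),\quad v_1=(0,1),\quad v_2=(\eta,\eta),\quad v_3=(\eta,1),\quad v_4=(2\eta-1,\eta).
\]
The two tetrahedra are $[v_0,v_1,v_2,v_3]$ and $[v_0,v_2,v_3,v_4]$. They share the face $f_1$ of the first tetrahedron. Its other faces $f_0,f_2,f_3$ are glued to the second tetrahedron by
\[
g_0=\begin{pmatrix}2&-1\\1&0\end{pmatrix},\qquad
g_2=\begin{pmatrix}\eta&\eta\\ \eta&1\end{pmatrix},\qquad
g_3=\begin{pmatrix}1&\eta\\0&1\end{pmatrix}.
\]
These matrices send $(v_1,v_2,v_3)$ to $(-v_0,v_2,v_4)$, $(v_0,v_1,v_3)$ to $(v_2,v_3,v_4)$, and $(v_0,v_1,v_2)$ to $(v_0,v_3,v_4)$, respectively. Their classes in $H$ are $[g_0]=[g_3]=t$ and $[g_2]=1$. The two Ptolemy coordinates are $\pm1$ and $\pm\eta$.

\subsection{$\BC^3$-torsion polynomial}

Definition~\ref{def.J} with $r=2$ gives
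\[
\bJ=\begin{pmatrix}2\eta^2-\eta t^{-1}&2-\eta t\\ \eta t-2\eta^2&\eta-2t\end{pmatrix},\qquad
\eta^{-2}\det\bJ=t^{-1}(t-1)(t^2-5t+1).
\]

\subsection{$\BC^2$ and $\BC^4$-torsion polynomials}

For $n=2k$, the matrix $\bE_n$ encodes two equations in the unknowns $\Theta_0,\dots,\Theta_3\in S_{k-1}$. The first is~\eqref{eqn.higher}, and the second is
\[
\ell_0^k\,(g_2\Theta_2)-t\,\ell_2^k\,(g_3\Theta_3)+(-1)^k\,t\,\ell_3^k\,(g_0\Theta_0)-\ell_4^k\,\Theta_1=0 .
\]
For $k=1$, in the basis $(\ell_0,\ell_1)$, we get
\[
\bE_2=\begin{pmatrix}1&0&\eta&-\eta\\0&-1&\eta&-1\\-\eta t&1-2\eta&1&-\eta t\\-t&-\eta&0&-\eta t\end{pmatrix},\qquad
\eta^{-1}\det\bE_2=\pm(t^2-4t+1).
\]
For $k=2$, the $8\times8$ determinant gives $\eta^{-4}\det\bE_4=\pm(t^2-4t+1)^2$. All three results agree with the known torsion polynomials of this knot~\cite{Goda}.

\end{document}
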